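\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Frey--Mazur over totally real fields]{On the Frey--Mazur Conjecture for Elliptic Curves\\ of Bounded Height over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic curves, Frey--Mazur conjecture, Galois representation, totally real fields, periods, slopes}
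\subjclass[2020]{Primary 11F80, Secondary 11G05, 11G50, 11J89}

\begin{abstract}
Let $E$ and $E'$ be elliptic curves over a totally real field $K$, with $j$-invariants of absolute logarithmic height at most $h$, where $h\ge 1$. We show that there is an effectively computable absolute constant $c$ with the following property. If $p>e^{ch}$ is a prime unramified in $K$, then every non-zero Galois-equivariant homomorphism $E[p]\rightarrow E'[p]$ is induced by an isogeny defined over $K$. The bound does not depend on the degree or the discriminant of $K$. Thus, for curves of bounded height and unramified primes, the Frey--Mazur conjecture holds over all totally real fields with a single constant.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field, with absolute Galois group $G_K$, and let $E$, $E'$ be elliptic curves over $K$. Denote by $\overline{\rho}_{E,p}$ the representation of $G_K$ on $E[p]$. We write $h(j)$ for the absolute logarithmic Weil height of an algebraic number $j$, and put
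\[
h=\max\{1,\,h(j(E)),\,h(j(E'))\}.
\]
For each prime $p$, restriction to the $p$-torsion gives an injection
\begin{equation}\label{eqn:tate}
\Hom_K(E,E')\otimes\F_p\longrightarrow \Hom_{G_K}(E[p],E'[p]).
\end{equation}
Zarhin \cite{Zarhin}, building on the work of Faltings \cite{Faltings}, showed that this is an isomorphism for all but finitely many $p$. The following quantitative form is well known.

\begin{thm}[Masser and W\"ustholz \cite{MW95}]\label{thm:MW}
There is an effectively computable constant $C$, depending only on $h$ and $[K:\Q]$, such that \eqref{eqn:tate} is an isomorphism for all $p>C$.
\end{thm}

The Frey--Mazur conjecture, which grew out of a question in \cite{Mazur78}, predicts that if $\overline{\rho}_{E,p}\sim\overline{\rho}_{E',p}$ for a prime $p$ larger than a constant $C_K$, then $E$ and $E'$ are isogenous. It is closely tied to Serre's uniformity question \cite[\S4.3]{Serre}. Indeed, Anni and Siksek \cite{AS} show that if $K$ is totally real, $E$ is semistable outside a finite set $S$, and $p$ is large in terms of $K$ and $S$, then $\overline{\rho}_{E,p}$ can fail to be surjective only through a congruence with one of finitely many CM curves. Over complex function fields the conjecture is a theorem of Bakker and Tsimerman \cite{BT}. Turcas \cite{Turcas} has recently deduced Serre uniformity from the Bombieri--Lang conjecture, and he reports \cite[\S1.4]{Turcas} an announcement by Alp\"oge, with the proofs omitted, of Vojta's conjecture and of Serre uniformity.

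Over number fields, all of these bounds depend at least on the degree of $K$. So do the sharp forms of the Masser--W\"ustholz estimates due to Gaudron and R\'emond \cite{GR}. They therefore give no uniform statement for such simple infinite families as the curves with $j$-invariant $2\cos(2\pi/n)$.

It is useful to recall why the degree appears. Let $\varphi:E[p]\rightarrow E'[p]$ be a $G_K$-isomorphism that is not induced by an isogeny. Following \cite{MW93}, one divides $E\times E'$ by the graph of $\varphi$. At each archimedean place the periods of the quotient satisfy linear relations with those of $E$ and $E'$, and a transcendence argument turns one such relation into a bound for $p$. The relation varies with the place, so that a single place has to do the work, and a factor $[K:\Q]$ is lost. At a real place, $\varphi$ respects the eigenlines of complex conjugation, and the relation is described by one element of $\F_p^*$. This does not suffice by itself. The elements attached to the various places may be spread evenly over $\F_p^*$, and then each relation is shared by only a proportion $1/(p-1)$ of the places.

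In this paper we make all the real places contribute at once, and so remove the degree from Theorem~\ref{thm:MW} for totally real fields.

\begin{thm}\label{thm:main}
There is an effectively computable absolute constant $c$ such that the following holds. Let $K$ be a totally real number field, let $E$, $E'$ be elliptic curves over $K$, and let $p>e^{ch}$ be a prime unramified in $K$. Then \eqref{eqn:tate} is an isomorphism. In particular, if $\overline{\rho}_{E,p}\sim\overline{\rho}_{E',p}$ then $E$ and $E'$ are isogenous over $K$.
\end{thm}

No assumption is made on the reduction of the curves, and they may have complex multiplication. We deduce a version of Serre's theorem on products \cite[\S6]{Serre} in which the bound depends neither on the field nor on the number of factors.

\begin{thm}\label{thm:product}
There is an effectively computable absolute constant $c$ such that the following holds. Let $E_1,\dots,E_n$ be elliptic curves without complex multiplication over a totally real number field $K$, no two of which are isogenous over $\overline{K}$. Suppose that their $j$-invariants have height at most $h$, where $h\ge1$. If $p>e^{ch}$ is a prime unramified in $K$, then the image of $\overline{\rho}_{E_1,p}\times\dots\times\overline{\rho}_{E_n,p}$ is
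\[
\{(g_1,\dots,g_n)\in\GL_2(\F_p)^n \;:\; \det g_1=\dots=\det g_n\}.
\]
\end{thm}

These theorems do not prove the Frey--Mazur conjecture or Serre uniformity over a fixed field, since our bound depends on the height. Some such dependence is unavoidable when $K$ varies, as we explain at the end of the paper. We do not know whether the exponential bound can be made polynomial, or whether ramified primes can be allowed.

The proof uses the quotients $A_t$ of $E\times E'$ by the graphs of all the multiples $t\varphi$, with $t\in\F_p^*$. Let $\delta_v(t)$ be the suitably normalized length of the shortest period of $A_t$ at a place $v$. At most real places, the mean of $\delta_v(t)^{-2}$ over $t$ is at least a constant times $\log p$, whatever the relation at $v$ may be (Section~\ref{sec:glue}). On the other hand, the period theorem of \cite{GR} bounds means of this kind over $v$ in terms of $h+\log p$, which is just too weak to be of use. We replace this $\log p$ by $\log\log p$, by showing that the cotangent space of $A_t$ is nearly semistable for most $t$ (Sections~\ref{sec:cot} and~\ref{sec:period}).

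Throughout, implied constants and the constants $c_0,c_1,\dots$ are positive, absolute and effectively computable. Absolute values extend the standard ones on $\Q$. In a sum $\sum_v$ over places of a number field $F$, the term at $v$ always carries the weight $[F_v:\Q_v]/[F:\Q]$. In particular, $\sum_{v\mid\infty}$ is a mean value.

\section{Real periods and irreducibility}

Let $K$ be totally real and let $v\mid\infty$. We uniformize $E$ at $v$ as $\C/\Lambda$, compatibly with complex conjugation, and scale $\Lambda$ to have covolume $1$. The usual absolute value on $\C$ is then the norm given by the principal polarization. Let $y_v(E)$ be the imaginary part of the corresponding point in the standard fundamental domain. The shortest non-zero period has length $y_v(E)^{-1/2}$. Moreover $y_v(E)\ll 1+\log^+|j(E)|_v$, and so
\begin{equation}\label{eqn:y}
\sum_{v\mid\infty}y_v(E)\ll 1+h(j(E)).
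\end{equation}
Let $\omega_+$ and $\omega_-$ be generators of $\Lambda\cap\R$ and $\Lambda\cap i\R$. They span a sublattice of index at most $2$ in $\Lambda$. Hence
\begin{equation}\label{eqn:omega}
|\omega_+|\,|\omega_-|\le 2,\qquad y_v(E)^{-1}\le|\omega_\pm|^2\le 4y_v(E).
\end{equation}
For odd $p$, the points $\omega_+/p$ and $\omega_-/p$ generate the two eigenlines of complex conjugation on $E[p]$.

\begin{lem}\label{lem:irred}
Let $K$ be totally real. If $\overline{\rho}_{E,p}$ is reducible then $p\ll h^2$.
\end{lem}
\begin{proof}
We may suppose that $p$ is odd. Let $C\subset E[p]$ be a $G_K$-stable line. At each $v\mid\infty$ it is generated by $\omega/p$, where $\omega$ is $\omega_+$ or $\omega_-$. The lattice of covolume $1$ attached to $E/C$ thus contains $\omega/\sqrt{p}$. By \eqref{eqn:omega}, we have $y_v(E/C)\ge p/(4y_v(E))$, whence $y_v(E)+y_v(E/C)\ge\sqrt{p}$.

The stable Faltings heights of $E$ and $E/C$ differ by at most $\frac12\log p$ \cite{Faltings}. The comparison between the Faltings height and the height of $j$ \cite{Silverman} gives $h(j(E/C))\ll h+\log p$. Now \eqref{eqn:y} yields $\sqrt{p}\ll h+\log p$, and the lemma follows.
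\end{proof}

\section{Gluing along the $p$-torsion}\label{sec:glue}

In Sections \ref{sec:glue}--\ref{sec:period}, the field $K$ is totally real, and $p$ is a prime unramified in $K$ with $\log p\ge c_0h$, where $c_0$ is sufficiently large. In particular $p$ is large. We suppose given a $G_K$-isomorphism
\[
\varphi\;:\;E[p]\longrightarrow E'[p]
\]
that is \textbf{not} the restriction of a homomorphism $E\rightarrow E'$ over $\overline{K}$.

Let $B=E\times E'$, and let $L_0$ be the line bundle of the divisor $E\times\{0\}+\{0\}\times E'$. For $t\in\F_p^*$, let $\Gamma_t\subset B[p]$ be the graph of $t\varphi$, and let
\[
\pi_t\;:\;B\longrightarrow A_t=B/\Gamma_t
\]
be the quotient map. There is an isogeny $\pi_t':A_t\rightarrow B$ of degree $p^2$ with $\pi_t'\circ\pi_t=[p]$. We put $L_t=(\pi_t')^*L_0$. This line bundle is symmetric and ample, and
\[
\pi_t^*L_t\cong L_0^{\otimes p^2},\qquad L_t\cdot L_t=2p^2,\qquad \dim H^0(A_t,L_t)=p^2.
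\]
The assumption that $\varphi$ does not come from a homomorphism is needed only for the next lemma. The argument is a familiar one in the study of Seshadri constants (cf.\ \cite{Nakamaye}).

\begin{lem}\label{lem:mult}
A non-zero section of $L_t$ vanishes to order at most $2p$ at the origin.
\end{lem}
\begin{proof}
Since $L_t\cdot L_t=2p^2$, it is enough to show that $L_t\cdot C\ge pm$ for every irreducible curve $C\subset A_t$ over $\overline{K}$ with $m=\mult_0C\ge 1$.

Suppose $C$ has geometric genus at least $2$. By adjunction, $C\cdot C\ge m(m-1)+2\ge m^2/2$. The Hodge index theorem gives $(L_t\cdot C)^2\ge 2p^2\cdot m^2/2$, as required.

Otherwise $C$ is an elliptic subgroup and $m=1$. Let $C'$ be the identity component of $\pi_t^{-1}(C)$. Then
\[
L_t\cdot C=\frac{p^2\,(L_0\cdot C')}{\#(C'\cap\Gamma_t)},
\]
which is at least $p$ unless $\Gamma_t=C'[p]$. If $\Gamma_t=C'[p]$, then the projection $f:C'\rightarrow E$ is an isogeny of degree prime to $p$. Write $f':C'\rightarrow E'$ for the other projection and $f^\vee$ for the dual of $f$. Then $f'\circ f^\vee$ restricts to $(\deg f)\,t\varphi$ on $E[p]$. A multiple of it restricts to $\varphi$, contrary to our assumption.
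\end{proof}

Let $v\mid\infty$. We identify the tangent spaces of $B$ and $A_t$ at $v$ by means of $\pi_t$, and give them the norm defined by $L_0$. The period lattice $\Lambda_{t,v}$ of $A_t$ has covolume $p^{-2}$, so that $\sqrt{p}\,\Lambda_{t,v}$ has covolume $1$. We define $\delta_v(t)$ to be the length of a shortest non-zero vector in $\sqrt{p}\,\Lambda_{t,v}$.

\begin{prop}\label{prop:short}
We have
\[
\frac{1}{p-1}\sum_{t\in\F_p^*}\;\sum_{v\mid\infty}\delta_v(t)^{-2}\gg\log p.
\]
\end{prop}
\begin{proof}
By \eqref{eqn:y}, for at least half of the real places $v$ both $y_v(E)$ and $y_v(E')$ are at most $p^{1/5}/4$. Fix such a place. By \eqref{eqn:omega} we may choose a sign so that the periods $\omega=\omega_\pm$ of $E$ and $\omega'=\omega'_\pm$ of $E'$ satisfy
\[
|\omega|\,|\omega'|\le2,\qquad p^{-1/10}\le|\omega|,\,|\omega'|\le p^{1/10}.
\]
As $\varphi$ commutes with complex conjugation, $\varphi(\omega/p)=b\,\omega'/p$ for some $b\in\F_p^*$. Therefore
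\[
\frac{1}{\sqrt{p}}\,(m\omega,\,m'\omega')\in\sqrt{p}\,\Lambda_{t,v}\qquad\text{whenever } m'\equiv tbm\pmod{p}.
\]

Let $p^{1/10}\le r\le p^{1/4}$, and consider the pairs of coprime positive integers $m\le r/|\omega|$ and $m'\le r/|\omega'|$. The sum of $\ell^{-2}$ over the primes $\ell$ is less than $1/2$, so the number of such pairs is at least
\[
\frac12\left\lfloor\frac{r}{|\omega|}\right\rfloor\left\lfloor\frac{r}{|\omega'|}\right\rfloor\ge\frac{r^2}{16}.
\]
Since $m$, $m'<\sqrt{p}$, distinct pairs give distinct values of $t=m'/(bm)\in\F_p^*$. Each of these values satisfies $\delta_v(t)^{-2}\ge p/(2r^2)$. In other words,
\[
\#\{t\;:\;\delta_v(t)^{-2}\ge x\}\ge\frac{p}{32x}\qquad\text{for }\ \frac{p^{1/2}}{2}\le x\le\frac{p^{4/5}}{2}.
\]
Integrating over $x$, we obtain $\sum_t\delta_v(t)^{-2}\gg p\log p$.
\end{proof}

\section{Cotangent spaces}\label{sec:cot}

We use the language of hermitian vector bundles over rings of integers, as in \cite{BostB}. Degrees are normalized so that the line spanned by a vector $\xi$ has degree $-\sum_v\log\|\xi\|_v$. The slope $\mu$ is the degree divided by the rank, and $\mu_{\max}$ is the largest slope of a non-zero subbundle. These are all invariant under extension of the number field.

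Let $F=K(E[12],E'[12])$. The curves $E$ and $E'$ are semistable over $F$, and hence so are the surfaces $A_t$. An inertia group of $K$ above $p$ acts on $E[12]\times E'[12]$ through a group of exponent dividing $12$, which is cyclic since it is tame. As $p$ is unramified in $K$, the places of $F$ above $p$ have absolute ramification index at most $12$.

Write $\Omega_E$, $\Omega_{E'}$, $\Omega_B=\Omega_E\oplus\Omega_{E'}$ and $\Omega_t$ for the cotangent spaces at the origin of the N\'eron models of $E$, $E'$, $B$ and $A_t$ over $\OO_F$. We regard $\Omega_t$ as a sublattice of $\Omega_B$ by means of $\pi_t^*$. At the archimedean places we give all of them the norm dual to the one defined by $L_0$. Up to an additive constant, $\deg\Omega_E$ is the stable Faltings height of $E$, and similarly for $E'$. Thus
\begin{equation}\label{eqn:faltings}
|\deg\Omega_E|+|\deg\Omega_{E'}|\ll h.
\end{equation}
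We write $\|\cdot\|_{t,v}$ for the norm of $\Omega_t$ at $v$. If $v\nmid p$, this is the norm of $\Omega_B$.

\begin{lem}\label{lem:lattice}
Let $v\mid p$ be a place of $F$. There is an isomorphism $u_v:\Omega_{E'}\otimes\OO_v\rightarrow\Omega_E\otimes\OO_v$, independent of $t$, such that
\begin{equation}\label{eqn:norm}
\|(x,x')\|_{t,v}=\max\bigl\{\|x'\|_v,\;p\,\|x+t\,u_v(x')\|_v\bigr\}.
\end{equation}
Here $t$ is lifted arbitrarily to $\Z_p$. Consequently $\deg\Omega_t=\deg\Omega_B-\log p$.
\end{lem}
\begin{proof}
The ramification index at $v$ is less than $p-1$. By Raynaud \cite[\S3.3]{Raynaud}, passage to the generic fibre is then fully faithful on finite flat commutative group schemes of $p$-power order over $\OO_v$.

Let $\widehat{E}$ be the formal group of $E$ over $\OO_v$. The Galois module $E[p]/\widehat{E}[p]$ is unramified. The group scheme $\widehat{E}[p]$ is connected, so by Raynaud's theorem its generic fibre has no non-zero unramified quotient. Hence $\widehat{E}[p]$ is the smallest submodule of $E[p]$ with unramified quotient, and the same holds for $E'$. It follows that $\varphi$ carries $\widehat{E}[p]$ onto $\widehat{E}'[p]$, and extends to an isomorphism between these group schemes. Their cotangent spaces are $\Omega_E\otimes\OO_v/p$ and $\Omega_{E'}\otimes\OO_v/p$. We take $u_v$ to be a lift of $\varphi^*$.

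The isogeny $\pi_t$ extends to a flat morphism between the identity components of the N\'eron models. The connected part of its kernel is the graph of $t\varphi$ on $\widehat{E}[p]$. Thus $\Omega_t\otimes\OO_v$ is the kernel of the surjection
\[
\Omega_B\otimes\OO_v\longrightarrow\Omega_E\otimes\OO_v/p,\qquad (x,x')\longmapsto x+t\,u_v(x').
\]
Both assertions follow.
\end{proof}

In particular the slope of $\Omega_t$ does not depend on $t$. We denote it by $\mu$, and put
\[
\kappa(t)=\mu_{\max}(\Omega_t)-\mu\ge0.
\]
By \eqref{eqn:faltings} and Lemma~\ref{lem:lattice},
\begin{equation}\label{eqn:mumax}
\mu_{\max}(\Omega_t)=-\tfrac12\log p+\kappa(t)+O(h).
\end{equation}
As $\mu_{\max}(\Omega_t)\le\mu_{\max}(\Omega_B)\ll h$, we always have $\kappa(t)\ll\log p$. On average much more is true.

\begin{prop}\label{prop:stable}
We have
\[
\frac{1}{p-1}\sum_{t\in\F_p^*}\kappa(t)\ll\log\log p.
\]
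\end{prop}
\begin{proof}
Let $X=(\log p)^3$, let $\cP$ be the set of primes in $(X,2X]$, and let
\[
T=\{t\in\F_p^*\;:\;\kappa(t)>\log 2X\}.
\]
It is enough to show that $\#T\ll p/\log p$.

The degrees of two distinct lines in $\Omega_t$ add up to at most $2\mu$. So for $t\in T$ there is a unique line $W_t\subset\Omega_t$ of degree greater than $\mu$, and its degree is $\mu+\kappa(t)$. By \eqref{eqn:norm}, the two coordinate axes have degree $-\log p+O(h)$, which is less than $\mu$. Hence $W_t$ is spanned by a vector $\xi=(x,x')$ with $x\ne0$ and $x'\neq 0$. For a prime $\ell$ we put
\[
\lambda_\ell(t)=\sum_{v\mid\ell}\bigl|\log\|x\|_v-\log\|x'\|_v\bigr|.
\]
At every place, $\max\{\|x\|_v,\|x'\|_v\}\le\|\xi\|_{t,v}$. Therefore
\begin{align*}
\sum_\ell\lambda_\ell(t)&\le\sum_v\bigl(2\log\|\xi\|_{t,v}-\log\|x\|_v-\log\|x'\|_v\bigr)\\
&=-2\deg W_t+\deg\Omega_B\le\log p.
\end{align*}
Say that $\ell$ is \textbf{special} for $t$ if $\lambda_\ell(t)\ge\frac12\log X$. At most $\log p$ primes are special for any given $t\in T$.

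We claim that if $\ell\ne\ell'$ belong to $\cP$, and both $t$ and $t'=t\ell'/\ell$ belong to $T$, then one of $\ell$, $\ell'$ is special for one of $t$, $t'$. To see this, consider the map
\[
g\;:\;\Omega_t\longrightarrow\Omega_{t'},\qquad (x,x')\longmapsto(\ell'x,\,\ell x').
\]
It is an isometry at all finite places not dividing $\ell\ell'$; for $v\mid p$ this follows from \eqref{eqn:norm}. It has norm at most $1$ at the places dividing $\ell\ell'$, and at most $2X$ at the archimedean places. So the line spanned by $g\xi$ has degree at least $\mu+\kappa(t)-\log 2X>\mu$, and it must be $W_{t'}$. Now $\|g\xi\|_{t',v}\ge X\|\xi\|_{t,v}$ for $v\mid\infty$, while $\|g\xi\|_{t',v}\ge\min\{\|x\|_v,\|x'\|_v\}$ for $v\mid\ell\ell'$. It follows that
\[
\deg W_{t'}-\deg W_t\le-\log X+\lambda_\ell(t)+\lambda_{\ell'}(t).
\]
If neither prime is special for $t$, then $\deg W_{t'}<\deg W_t$. By symmetry, if neither is special for $t'$, then $\deg W_t<\deg W_{t'}$. This proves the claim.

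For $s\in\F_p^*$, let $n(s)$ be the number of $\ell\in\cP$ with $s\ell\in T$. Then $\sum_sn(s)=\#T\cdot\#\cP$. The claim, applied with $t=s\ell$ and $t'=s\ell'$, gives
\[
\sum_sn(s)\,(n(s)-1)\le4\,\#T\cdot\#\cP\cdot\log p.
\]
By the Cauchy--Schwarz inequality, $\#T\cdot\#\cP\le5p\log p$. Since $\#\cP\gg(\log p)^2$, the proof is complete.
\end{proof}

\section{A period estimate}\label{sec:period}

The following proposition is a variant, for the surfaces $A_t$, of the period theorem of Gaudron and R\'emond \cite{GR}. Like theirs, it is proved by Bost's slope method \cite{BostB}. What matters to us is that the degree of the polarization does not appear on the right.

\begin{prop}\label{prop:period}
For every $t\in\F_p^*$,
\[
\sum_{v\mid\infty}\delta_v(t)^{-2}\ll h+\kappa(t).
\]
\end{prop}

We begin with the analytic part. Fix $t$ and $v\mid\infty$, and write $\delta=\delta_v(t)$. Choose orthonormal coordinates $z=(z_1,z_2)$ on the tangent space, and put $\zeta=\sqrt{p}\,z$. In the coordinates $\zeta$ the period lattice has covolume $1$, and we may suppose that it contains $(\delta,0)$. The Riemann form of $L_t$ is $p^2|z|^2=p|\zeta|^2$. A section $s$ of $L_t$ over $\C$ is given by an entire theta function $\theta$, and its norm for the cubical metric is
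\[
\|s(\zeta)\|=|\theta(\zeta)|\,e^{-\pi p|\zeta|^2/2}.
\]
Let $V$ be the space of these sections, with the $L^2$-norm for the Haar probability measure. Let $J$ be the linear map sending $s\in V$ to the list of coefficients of $\zeta_1^a\zeta_2^b$ in $\theta$ with $a+b\le2p$. We give the target of $J$ the standard hermitian norm.

\begin{lem}\label{lem:analytic}
We have $\log\bigl\|\bigwedge^{p^2}J\bigr\|\le p^3\,(c_1-c_2\,\delta^{-2})$.
\end{lem}
\begin{proof}
Let $s\in V$ have norm $1$. Open balls of radius $\min\{1,\delta/2\}$ embed in the torus. For any point $\zeta_0$ we can write $\|s(\zeta_0+\zeta)\|=|f(\zeta)|\,e^{-\pi p|\zeta|^2/2}$ with $f$ holomorphic. The mean value inequality for $|f|^2$ then gives
\[
\|s(\zeta_0)\|\ll e^{\pi p/2}\max\{1,\delta^{-2}\}.
\]
Write $\theta(\zeta)=\sum_b\theta_b(\zeta_1)\,\zeta_2^b$. By Cauchy's inequality on $|\zeta_2|=1$,
\begin{equation}\label{eqn:growth}
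|\theta_b(\zeta_1)|\le M\,e^{\pi p|\zeta_1|^2/2},\qquad\text{where } M\ll e^{\pi p}\max\{1,\delta^{-2}\}.
\end{equation}
A second application of Cauchy's inequality shows that
\begin{equation}\label{eqn:trivial}
\log\|J\|\le O(p)+\log\max\{1,\delta^{-2}\}.
\end{equation}
This proves the lemma if $\delta\ge1/1600$. We therefore suppose that $R=1/(200\,\delta)$ is greater than $8$.

Let $n=\lfloor p/6\rfloor$, and let $U\subset V$ be the subspace on which $\theta_0,\dots,\theta_{2p}$ all vanish to order at least $n$ at $0$. Its codimension is at most $(2p+1)n\le p^2/2$. The factor of automorphy of $\theta$ for the period $(\delta,0)$ is a non-zero constant times $e^{\pi p\delta\zeta_1}$, and does not involve $\zeta_2$. So for $s\in U$, each of $\theta_0,\dots,\theta_{2p}$ vanishes to order at least $n$ at every point of $\delta\Z$.

There are at least $R/(8\delta)$ points $w\in\delta\Z$ with $|w|\le R/8$. For each of them, the Blaschke factor $R(\zeta_1-w)/(R^2-w\zeta_1)$ has modulus $1$ on $|\zeta_1|=R$, and modulus at most $1/e$ on $|\zeta_1|\le1$. Let $s\in U$ have norm $1$. From \eqref{eqn:growth}, the maximum principle and $n\ge p/7$, we find that
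\[
|\theta_b(\zeta_1)|\le M\exp\left(\frac{\pi pR^2}{2}-\frac{nR}{8\delta}\right)\le M\exp\left(-\frac{p}{10^{5}\,\delta^{2}}\right)
\]
for $b\le2p$ and $|\zeta_1|\le1$. Thus on $U$ the bound \eqref{eqn:trivial} is improved by $10^{-5}p\,\delta^{-2}$. We now apply Hadamard's inequality to an orthonormal basis of $V$ containing a basis of $U$. As $\dim U\ge p^2/2$, we obtain
\[
\log\Bigl\|\bigwedge\nolimits^{p^2}J\Bigr\|\le O(p^3)+p^2\log(\delta^{-2})-\frac{p^3}{2\cdot10^{5}\,\delta^{2}},
\]
which implies the lemma.
\end{proof}

We need two standard facts. The first is due to Moret-Bailly and Bost (\cite[\S4]{BostD}; see also \cite{GR}). Let $L$ be a symmetric ample line bundle on an abelian surface $A$ over a number field. Over the integers of a finite extension there are a smooth semistable model $\cA$ of $A$ and a cubical hermitian extension $\cL$ of $L$, trivialized along the zero section, such that $H^0(\cA,\cL)$ with its $L^2$-norms is a hermitian vector bundle of slope
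\begin{equation}\label{eqn:bost}
-\tfrac12\,h_{\mathrm{Fal}}(A)+\tfrac14\log\dim H^0(A,L)+O(1).
\end{equation}
Here $h_{\mathrm{Fal}}$ is the stable Faltings height. The second fact, also due to Bost (see \cite[Appendix]{Graftieaux}), is that for a hermitian vector bundle $\Omega$ of rank $2$,
\begin{equation}\label{eqn:sym}
\mu_{\max}(\Sym^k\Omega)\le k\,(\mu_{\max}(\Omega)+O(1)).
\end{equation}
Here $\Sym^k\Omega$ carries the quotient norm from $\Omega^{\otimes k}$. For this norm the monomials in an orthonormal basis are orthogonal and have length at most $1$.

\begin{proof}[Proof of Proposition~\ref{prop:period}]
We enlarge $F$ so that $(A_t,L_t)$ has a model $(\cA,\cL)$ as above, and put $H=H^0(\cA,\cL)$. By semistability, the cotangent space of $\cA$ at the origin is the base change of $\Omega_t$. Since $h_{\mathrm{Fal}}(A_t)\le h_{\mathrm{Fal}}(B)+\log p$, formula \eqref{eqn:bost} gives
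\begin{equation}\label{eqn:lower}
\deg H\ge-O(p^2\log p).
\end{equation}

Let $H_k\subset H$ consist of the sections vanishing to order at least $k$ at the origin, and let $r_k$ be the rank of $H_k/H_{k+1}$. By Lemma~\ref{lem:mult}, we have $r_0+\dots+r_{2p}=p^2$. As $\cA$ is smooth, taking the leading Taylor term gives an injection of $\OO_F$-modules $H_k/H_{k+1}\rightarrow\Sym^k\Omega_t$. Let $N_k$ be the saturation of its image. We obtain a non-zero map
\[
\Delta\;:\;\det H\longrightarrow\bigotimes_{k=0}^{2p}\det N_k,
\]
which has norm at most $1$ at each finite place. Hence, by \eqref{eqn:sym},
\begin{equation}\label{eqn:slope}
\deg H\le\sum_{k=0}^{2p}k\,r_k\,(\mu_{\max}(\Omega_t)+O(1))+\sum_{v\mid\infty}\log\|\Delta\|_v.
\end{equation}

Let $v\mid\infty$. In a basis adapted to the filtration $(H_k)$, the map sending a section to the Taylor polynomial of degree $2p$ of its theta function is block triangular. So $\Delta$ is one of the orthogonal components of the top exterior power of this map. A Taylor coefficient of degree $k$ in the coordinates $z$ is $p^{k/2}$ times the corresponding coefficient in the coordinates $\zeta$. Lemma~\ref{lem:analytic} therefore gives
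\[
\log\|\Delta\|_v\le\sum_{k=0}^{2p}k\,r_k\cdot\tfrac12\log p+p^3\,(c_1-c_2\,\delta_v(t)^{-2}).
\]
We insert this and \eqref{eqn:mumax} into \eqref{eqn:slope}. The two terms involving $\frac12\log p$ cancel. Since $\sum_kk\,r_k\le2p^3$, we are left with
\[
\deg H\le O\bigl(p^3(h+\kappa(t))\bigr)-c_2\,p^3\sum_{v\mid\infty}\delta_v(t)^{-2}.
\]
Comparison with \eqref{eqn:lower} proves the proposition.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:product}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p>e^{ch}$ be unramified in $K$, where $c\ge c_0$ is large, and let $\varphi:E[p]\rightarrow E'[p]$ be a non-zero $G_K$-homomorphism. By Lemma~\ref{lem:irred} the module $E[p]$ is irreducible, so $\varphi$ is an isomorphism.

Suppose that $\varphi$ is not the restriction of a homomorphism over $\overline{K}$. Propositions~\ref{prop:short}, \ref{prop:period} and~\ref{prop:stable} then give
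\[
\log p\ll\frac{1}{p-1}\sum_{t\in\F_p^*}\;\sum_{v\mid\infty}\delta_v(t)^{-2}\ll h+\frac{1}{p-1}\sum_{t\in\F_p^*}\kappa(t)\ll h+\log\log p.
\]
Hence $\log p\le c_3h$, which is a contradiction once $c\ge c_3$.

Thus $\varphi$ is a $G_K$-invariant element of $\Hom_{\overline{K}}(E,E')\otimes\F_p$. The group $\Hom_{\overline{K}}(E,E')$ is free of rank at most $2$, so $G_K$ acts on it through a finite group of order dividing $24$. Averaging a lift of $\varphi$ over this group shows that $\varphi$ lies in $\Hom_K(E,E')\otimes\F_p$. So \eqref{eqn:tate} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
A quadratic twist of $E_i$ is defined over $K$ and has the same $j$-invariant, so Theorem~\ref{thm:main} applies to such twists. Since $p$ is unramified in $K$, the mod $p$ cyclotomic character is surjective.

Suppose first that some $\overline{\rho}_{E_i,p}$ is not surjective. It is irreducible by Lemma~\ref{lem:irred}, and absolutely irreducible because complex conjugation has distinct eigenvalues in $\F_p$. By \cite[\S2]{Serre}, its projective image is dihedral or is one of $A_4$, $S_4$, $A_5$. At a place above $p$, the curve becomes semistable over a field of absolute ramification index at most $12$. By a result of Serre (see \cite[p.~36]{Mazur77}), the projective image then contains an element of order at least $(p-1)/12$, which rules out the last three groups. So $E_i[p]$ is isomorphic to its twist by a non-trivial quadratic character. By Theorem~\ref{thm:main}, the curve $E_i$ is $K$-isogenous to the corresponding twist. This is impossible, as $E_i$ does not have complex multiplication.

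Next let $i\ne k$. Suppose the image of $\overline{\rho}_{E_i,p}\times\overline{\rho}_{E_k,p}$ is smaller than the group of all pairs with equal determinant. By \cite[\S6.2, Lemme~8]{Serre}, the module $E_i[p]$ is then isomorphic to the twist of $E_k[p]$ by a character of order at most $2$. By Theorem~\ref{thm:main} the two curves are isogenous over $\overline{K}$, contrary to hypothesis.

The image of $G_{K(\zeta_p)}$ in $\SL_2(\F_p)^n$ therefore surjects onto every pair of factors. As $\SL_2(\F_p)$ is perfect, this image is all of $\SL_2(\F_p)^n$ by \cite[Lemma~5.2.2]{Ribet}. The theorem follows.
\end{proof}

\noindent\textbf{Remark.}
The height cannot be removed from Theorem~\ref{thm:main}. Let $E$ be an elliptic curve over $\Q$, let $p$ be any odd prime, and let $\ell\ne p$ be a prime of good reduction. The twisted modular curve $X_E(p)$ is geometrically irreducible, and $E$ gives a rational point on it. By the theorem of Moret-Bailly \cite{MB}, it has a non-cuspidal point over a totally real field in which $p$ splits completely, and this point may be taken close to the cusps at the places above $\ell$. The corresponding curve $E'$ satisfies $\overline{\rho}_{E',p}\sim\overline{\rho}_{E,p}$. It has potentially multiplicative reduction above $\ell$, and so it is not isogenous to $E$.

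\end{document}
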